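\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Corollary}{Corollary}
\newcommand{\E}{\mathcal E}
\newcommand{\db}{\bar\partial}
\newcommand{\bul}{\smallskip\noindent$\bullet$\,\,\,}


\begin{document}

\title{On stability of determination of a Riemannian surface of unknown genus from its Dirichlet-to-Neumann map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ and $M'$ be smooth compact orientable Riemannian surfaces with a common connected boundary, and let $\Lambda$ and $\Lambda'$ be their Dirichlet-to-Neumann maps. The known stability estimates for the {\it inverse problem} of recovering $M$ from $\Lambda$ assume that $M'$ is homeomorphic to $M$. This assumption cannot be verified from inexact data, and we remove it.

We give a geometric condition on $M'$ that is necessary and sufficient for $\Lambda'$ to be weakly close to $\Lambda$. We also prove a Lipschitz stability estimate whose constants do not depend on $M'$, and in particular not on its genus. Only eight boundary voltages are used. If the error is $\varepsilon$, the surface $M'$ has $k$ extra handles, and $k\varepsilon$ is small, then $M$ with at most $6k$ discs of total radius $O(\sqrt{k\varepsilon})$ removed embeds in $M'$. The Beltrami coefficient of the embedding is $O(\varepsilon/d^2)$ at distance $d$ from the discs.
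\end{abstract}

\subsubsection*{0.\,\,Introduction}

\noindent$\bullet$\,\,\,By a {\it surface} we mean a smooth compact connected orientable two-di\-men\-sio\-nal Riemannian manifold $(M,g)$ whose boundary $\Gamma$ is diffeomorphic to a circle. For $f\in C^\infty(\Gamma)$, let $u^f$ solve
$$
\Delta_g u=0\quad\text{in }M\setminus\Gamma,\qquad u=f\quad\text{on }\Gamma .
$$
The {\it DN-map} sends the voltage $f$ to the current $\Lambda f:=\partial_\nu u^f$, where $\nu$ is the outward unit normal. Electric impedance tomography asks for the surface, given $\Lambda$.

For exact data this problem is well understood. M.~Lassas and G.~Uhlmann \cite{LU}, and by an algebraic method M.I.~Belishev \cite{B}, proved that $\Lambda$ determines $M$ up to a conformal map fixing $\Gamma$. G.~Henkin and V.~Michel \cite{HM} recovered $M$ from three suitable measurements. The operators that occur as DN-maps were characterized in \cite{HM} and by M.I.~Belishev and D.V.~Korikov \cite{BK}.

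\bul For inexact data, one compares $M$ with a second surface $M'$ that has the same boundary and a close DN-map $\Lambda'$. It is proved in \cite{BK1} that holomorphic images of the two surfaces are then close, and in \cite{BK2} that the Teichm\"uller distance between them is small. The paper \cite{K2} estimates this distance and covers nonorientable surfaces. All these results assume that $M'$ {\it is homeomorphic to} $M$.

An observer cannot check that assumption. The genus is the rank of an operator built from $\Lambda$, up to a factor $2$ \cite{B}, and it can increase under an arbitrarily small change of $\Lambda$ \cite{K1}. The degeneration of surfaces of higher genus with $\Lambda'\to\Lambda$ is studied in the recent paper \cite{K3}. The basic question remains: {\it what can $M'$ look like if we know only that its data are close to those of $M$?}

We answer this question with no bound on the genus of $M'$ and no other a priori information about it. Theorem \ref{T1} gives a geometric criterion for closeness of the data. Theorem \ref{T2} gives a Lipschitz estimate and confines the extra handles to small discs. We know of no earlier stability estimate that is uniform in the genus of $M'$.

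\bul The proofs rest on two observations. First, if the voltage is the trace of a function holomorphic on $M$, then the surplus of power spent by $M'$ is a sum of squares, so the effects of different handles cannot cancel. This is Wirtinger's inequality; a related use of the Jacobian in tomography is the translation method of \cite{KKM}. Second, the dilatation of a suitable harmonic function on $M'$ is meromorphic, is small on $\Gamma$, and has at most two poles for each extra handle. The dilatation and the argument principle are classical tools for planar harmonic maps \cite{D}. We combine them with the length--area method and with the weak type estimate of Calder\'on and Zygmund. The use of holomorphic images follows \cite{HM,BK1}, and flat metrics were used for this inverse problem in \cite{Sh}.

Section 1 states the results. Sections 2 and 3 prove that the geometric criterion is necessary and sufficient. Section 4 proves the Lipschitz estimate and locates the handles.

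\subsubsection*{1.\,\,Main results}

\noindent$\bullet$\,\,\,Fix a surface $M$, orient it, and regard it as a bordered Riemann surface inside its Schottky double. Removing from the double one point outside $M$, we get an open Riemann surface $R$. There is a holomorphic function $w$ on $R$ with no critical points \cite{GN}, and there is a proper holomorphic embedding $(F_2,F_3,F_4):R\to\mathbb C^3$ \cite[Theorem 5.3.9]{H}. Put
$$
F_1:=w,\qquad F:=(F_1,F_2,F_3,F_4):R\to\mathbb C^4 .
$$
Let $M^+\Subset R$ be obtained by adding to $M$ an open collar with smooth outer boundary. Lengths, areas and discs in $M^+$ refer to the flat metric $|dw|^2$.

Let $M'$ be any surface with the same boundary $\Gamma$ and the same length element $d\gamma$ on it. We orient $M'$ so that both surfaces induce the same orientation of $\Gamma$, and denote the positive unit tangent field by $\gamma$. The letters $c$ and $C$ denote positive constants that {\it depend only on $M$, $F$ and $M^+$}. Put
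$$
k:={\rm gen}\,M'-{\rm gen}\,M,\qquad
\E:=\sum_{j=1}^4\big((\Lambda'-\Lambda)F_j,F_j\big),
$$
where $(\cdot,\cdot)$ is the Hermitian product in $L_2(\Gamma,d\gamma)$. Thus $\E$ is the difference between the powers that $M'$ and $M$ spend on the eight real voltages $\Re F_j$, $\Im F_j$.

For a function $U$ on $M'$ and a local holomorphic coordinate $z=z_1+iz_2$, we write $|\partial U|^2=|U_z|^2dz_1dz_2$ and $|\db U|^2=|U_{\bar z}|^2dz_1dz_2$. The Dirichlet density is $|\nabla U|^2=2|\partial U|^2+2|\db U|^2$. For a map $\Phi$ into $M^+$, these symbols refer to $w\circ\Phi$. The modulus of its Beltrami coefficient is $|\mu_\Phi|=|\db\Phi|/|\partial\Phi|$.

We say that $M'$ is {\it $\delta$-close} to $M$ if there are a compact connected subsurface $V\subset M'$ with smooth boundary $\partial V\supset\Gamma$, and a smooth map $\Phi:V\to M^+$ with $\Phi|_\Gamma={\rm id}$, such that
\smallskip

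\noindent{\bf i.}\,\,\,$\int_V|\db\Phi|^2\leqslant\delta$;
\smallskip

\noindent{\bf ii.}\,\,\,the curves $\Phi(\partial V\setminus\Gamma)$ have total length at most $\delta$;
\smallskip

\noindent{\bf iii.}\,\,\,for every $u\in C^\infty(\overline{M^+})$, the function $u\circ\Phi$ has a Lipschitz extension to $M'$ whose Dirichlet integral over $M'\setminus V$ is at most $\delta\|u\|^2_{C^1}$.
\smallskip

In words, $V$ is an almost conformal copy of $M$ with small holes, and the rest of $M'$ conducts weakly. Some such remainder must be allowed, since any surface can be attached to $M$ through thin necks.

\begin{Theorem}\label{T1}
The following hold for every surface $M'$ with boundary $\Gamma$.
\begin{enumerate}
\item One has $\E\geqslant0$. If $\E=0$, then there is a conformal diffeomorphism $M'\to M$ that fixes $\Gamma$ pointwise.
\item If $\E\leqslant c$, then $k\geqslant0$ and $M'$ is $C\E$-close to $M$.
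\item If $M'$ is $\delta$-close to $M$, then $\E\leqslant C\delta$. If also $\delta\leqslant c$, then
$$
\big|\big((\Lambda'-\Lambda)f,f\big)\big|\leqslant C\sqrt\delta\,\|f\|^2_{C^2(\Gamma)},\qquad f\in C^\infty(\Gamma).
$$
\end{enumerate}
In particular, for surfaces $M_n$ of arbitrary genera, $(\Lambda_nf,f)\to(\Lambda f,f)$ for all smooth $f$ if and only if $M_n$ is $\delta_n$-close to $M$ with $\delta_n\to0$.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $0<\varepsilon\leqslant c$, and suppose that
\begin{equation}\label{hyp}
\E\leqslant\varepsilon,\qquad \max_\Gamma|(\Lambda'-\Lambda)w|\leqslant\varepsilon .
\end{equation}
Then the pair $V,\Phi$ in Theorem {\rm\ref{T1}.2} can be chosen with the following properties.
\begin{enumerate}
\item There is a set $Z\subset M$ of area at most $C\varepsilon$ such that each $y\in M\setminus Z$ has exactly one preimage $x\in V$. The Jacobian of $\Phi$ at $x$ is positive, and
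\begin{equation}\label{weak}
{\rm area}\,\{y\in M\setminus Z:\ |\mu_\Phi(x)|>t\}\leqslant C\varepsilon/t,\qquad t>0 .
\end{equation}
\item If also $k\varepsilon\leqslant c$, then there is a union $D\subset M^+$ of at most $6k$ disjoint closed discs, whose radii satisfy
\begin{equation}\label{radii}
\sum_i r_i\leqslant C\sqrt{k\varepsilon},
\end{equation}
and a smooth embedding $\Psi:M\setminus D\to M'$ such that $\Phi\circ\Psi={\rm id}$, $\Psi={\rm id}$ on $\Gamma\setminus D$, and
\begin{equation}\label{point}
|\mu_\Psi(y)|\leqslant\min\Big\{\frac12,\ \frac{C\varepsilon}{d(y)^2}\Big\},\qquad d(y):=\min\{1,{\rm dist}(y,D)\}.
\end{equation}
If $k=0$, then $D=\varnothing$ and $\Psi$ is a diffeomorphism of $M$ onto $M'$.
\end{enumerate}
\end{Theorem}

The uniform norm in (\ref{hyp}) can be replaced by the energy norm, at the price of a collar. Let $\tilde M:=\overline{M^+}$, and let $\tilde M'$ be obtained by welding the same collar to $M'$ along $\Gamma$.

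\begin{Corollary}
If $\|(\Lambda'-\Lambda)F_j\|_{H^{-1/2}(\Gamma)}\leqslant\varepsilon\leqslant c$ for $j=1,\dots,4$, then the conclusions of Theorem {\rm\ref{T2}} hold for $\tilde M$ and $\tilde M'$.
\end{Corollary}

\bul We add three comments. First, Theorem \ref{T2} gives a stable way to choose the topology. Suppose that the eight currents are measured with a small uniform error $\varepsilon$, and take a surface $M'$ of least genus that fits them within $\varepsilon$. Then $k=0$, and $M'$ is $(1+C\varepsilon)$-quasiconformally equivalent to $M$ by a map fixing $\Gamma$.

Second, the bound (\ref{radii}) has the size of the handles in the simplest example. Let $M$ be the unit disc. Take $k$ discs of radius $r$ whose doubles are disjoint and lie in the disc of radius $1/2$, and replace each of them by a torus with a hole. Modify $u^f$ and its harmonic conjugate in the doubled discs so that they become constant in the original ones. The Dirichlet principle and its dual (see Section 3) give $|((\Lambda'-\Lambda)f,f)|\leqslant Ckr^2\|f\|_{L_1}^2$. So (\ref{hyp}) holds with $\varepsilon=Ckr^2$, and $\sqrt{k\varepsilon}$ is comparable to the total radius $kr$.

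Third, the results have limits. The constants depend on $M$. The orientability of $M'$ is used in an essential way, and nonorientable surfaces are not treated. For $k>c/\varepsilon$, only Theorem \ref{T1} and the first part of Theorem \ref{T2} apply.

\subsubsection*{2.\,\,Necessity}

In this section we prove parts 1 and 2 of Theorem \ref{T1}.

\bul Let $U$ be a Lipschitz function on $M'$ with $U|_\Gamma=F_j$. By the Stokes formula,
\begin{equation}\label{stokes}
\int_{M'}\big(|\partial U|^2-|\db U|^2\big)=\frac1{2i}\int_\Gamma\bar F_j\,dF_j=\int_M|\partial F_j|^2=\frac12(\Lambda F_j,F_j).
\end{equation}
Hence $\int_{M'}|\nabla U|^2=(\Lambda F_j,F_j)+4\int_{M'}|\db U|^2$. Let $F':M'\to\mathbb C^4$ be the harmonic extension of $F|_\Gamma$. Since it minimizes the Dirichlet integral,
\begin{equation}\label{energy}
\E=4\int_{M'}|\db F'|^2\leqslant4\int_{M'}|\db U|^2
\end{equation}
for every Lipschitz map $U:M'\to\mathbb C^4$ with $U|_\Gamma=F$. In particular, $\E\geqslant0$. By the maximum principle, $F'$ takes values in the convex hull of $F(\Gamma)$, which is a fixed compact set.

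\bul Next, we show that $F'$ spends little energy away from $F(M)$. The set $R\setminus M$ is connected and not relatively compact, so $M$ is holomorphically convex in $R$. The curve $F(R)$ is the common zero set of entire functions, and holomorphic functions on it extend to $\mathbb C^4$. Therefore $F(M)$ is polynomially convex. By \cite[Theorem 1.3.8]{St}, there is a smooth plurisubharmonic function $\psi\geqslant0$ on $\mathbb C^4$ that tends to infinity at infinity, vanishes exactly on $F(M)$, and is strictly plurisubharmonic off $F(M)$.

Since $d\psi=0$ on $F(\Gamma)$, the Stokes formula gives $\int_{M'}F'^*(\partial\db\psi)=0$. In terms of the Levi form $L$ of $\psi$ at the point $F'(z)$, this reads
$$
\int_{M'}L(F'_z)\,dz_1dz_2=\int_{M'}L(F'_{\bar z})\,dz_1dz_2 .
$$
The right-hand side is at most $C\E$ by (\ref{energy}). The form $L$ is nonnegative, and it is uniformly positive on the part of the convex hull where $\psi\geqslant s>0$. Thus
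\begin{equation}\label{out}
\int_{\{\psi\circ F'\geqslant s\}}|\nabla F'|^2\leqslant C_s\E,\qquad s>0,
\end{equation}
with $C_s$ independent of $M'$.

If $\E=0$, then $F'$ is holomorphic and nonconstant, and (\ref{out}) implies $F'(M')\subset F(M)$. The holomorphic map $F^{-1}\circ F':M'\to M$ is the identity on $\Gamma$. It has degree one and is therefore a conformal diffeomorphism. This proves part 1.

\bul From now on, $\E\leqslant c$. We construct $V$ and $\Phi$.

Since $dw\ne0$, the map $(y,\zeta)\mapsto F(y)+(0,\zeta)$ from $R\times\mathbb C^3$ to $\mathbb C^4$ is locally biholomorphic. It is injective on $\overline{M^+}\times\{0\}$, and hence on $M^+\times\{|\zeta|<\zeta_0\}$ for a small $\zeta_0$. Let $T$ be the image of the latter set, and let $\pi:T\to M^+$ be the projection to $y$. Then $\pi\circ F={\rm id}$, and $w\circ\pi$ is the first coordinate of $\mathbb C^4$.

Fix $\tau>0$ with $\{\psi\leqslant3\tau\}\subset T$. Fix also $\varrho\in(0,1)$ so small that each disc of radius $2\varrho$ centered in $\pi(\{\psi\leqslant3\tau\})$ lies in $M^+$ and is mapped by $w$ bijectively onto a Euclidean disc.

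Let $\ell(s)$ be the length of the image under $F'$ of the level set $\{\psi\circ F'=s\}$, counted with multiplicity. By the coarea formula and (\ref{out}),
$$
\int_\tau^{2\tau}\ell(s)\,ds\leqslant C\int_{\{\psi\circ F'\geqslant\tau\}}|\nabla F'|^2\leqslant C\E .
$$
Choose a regular value $s\in(\tau,2\tau)$ with $\ell(s)\leqslant C\E$. Take the component of $\{\psi\circ F'\leqslant s\}$ that contains $\Gamma$, and add to it those components of its complement that are topological discs. Call the result $V$.

On each added disc, $F'$ lies in the convex hull of its boundary values, which has diameter at most $C\E$. So, for small $c$, one has $\psi\circ F'\leqslant3\tau$ on $V$. We can therefore put
$$
\Phi:=\pi\circ F'|_V,\qquad W:=F'_1 .
$$
Then $\Phi|_\Gamma={\rm id}$ and $w\circ\Phi=W$ on $V$. Note that $W$ is harmonic on the whole of $M'$.

\bul Condition {\bf i} with $\delta=C\E$ follows from (\ref{energy}), and {\bf ii} from the choice of $s$. To check {\bf iii}, apply the Stokes formula on $M'\setminus V$:
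$$
\int_{M'\setminus V}\big(|\partial F'|^2-|\db F'|^2\big)\leqslant\frac12\int_{\partial V\setminus\Gamma}|F'|\,|dF'|\leqslant C\E .
$$
Together with (\ref{energy}), this gives $\int_{M'\setminus V}|\nabla F'|^2\leqslant C\E$. Fix $\chi_1\in C_0^\infty(T)$ equal to $1$ on $\{\psi\leqslant3\tau\}$. The function $(\chi_1\cdot u\circ\pi)\circ F'$ extends $u\circ\Phi$, and its gradient is at most $C\|u\|_{C^1}|\nabla F'|$. So {\bf iii} holds.

\bul We record two topological facts. Let $V_*\subset V$ be a compact subsurface, possibly disconnected and with corners. Suppose that its boundary consists of $\Gamma$ and closed curves $\sigma_i$, and that each $\Phi(\sigma_i)$ lies in a disc $B_i\subset M^+$. Let $n_i(y)$ be the winding number of $\Phi(\sigma_i)$ about $y$ in $B_i$, with $n_i=0$ outside $B_i$. Then, for $y\notin\Phi(\partial V_*)$,
\begin{equation}\label{deg}
\deg(\Phi|_{V_*},y)={\bf 1}_M(y)+\sum_i n_i(y).
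\end{equation}
Indeed, subtract from the chain $\Phi(V_*)$ the chain $M$ and the cones over $\Phi(\sigma_i)$ in $B_i$. The result is a compact $2$-cycle in the connected noncompact surface $M^+$, so its degree is zero everywhere.

For $V_*=V$, we take $B_i$ of radius equal to the length $\ell_i$ of $\Phi(\sigma_i)$. The cone has area at most $\ell_i^2$, so $\int|n_i|\leqslant\ell_i^2$. Let $J:=|\partial W|^2-|\db W|^2$ be the Jacobian density. The area formula and (\ref{deg}) give, for bounded continuous $\varphi$,
\begin{equation}\label{area}
\Big|\int_V(\varphi\circ\Phi)\,J-\int_M\varphi\Big|\leqslant C\E\sup|\varphi| .
\end{equation}

The second fact concerns the number $m$ of components of $\partial V\setminus\Gamma$. Fill them with discs to get a surface $\hat V$ with boundary $\Gamma$. Extend $\Phi$ to $\hat V$ by the cones, and compose with a retraction $M^+\to M$. This is a map of degree one, so ${\rm gen}\,\hat V\geqslant{\rm gen}\,M$. No component of $M'\setminus V$ is a disc, so each has Euler characteristic $\mathcal X\leqslant0$. Hence
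$$
\mathcal X(M')\leqslant\mathcal X(V)=\mathcal X(\hat V)-m\leqslant\mathcal X(M)-m,
$$
that is,
\begin{equation}\label{count}
m\leqslant2k .
\end{equation}
In particular, $k\geqslant0$.
\smallskip

{\it Parts {\rm1} and {\rm2} of Theorem {\rm\ref{T1}} are now established.}

\subsubsection*{3.\,\,Sufficiency}

In this section we prove part 3 of Theorem \ref{T1}.

\bul Suppose that $M'$ is $\delta$-close to $M$. Extend $F\circ\Phi$ to a map $U$ on $M'$ by {\bf iii}. Since $F$ is holomorphic, $|\db U|^2\leqslant C|\db\Phi|^2$ on $V$. So {\bf i}, {\bf iii} and (\ref{energy}) give $\E\leqslant C\delta$.

If $\delta$ is small, then so is $\E$, and we may replace the given pair $V,\Phi$ by the one constructed in Section 2. It remains to prove that
\begin{equation}\label{allf}
\big|\big((\Lambda'-\Lambda)f,f\big)\big|\leqslant C\sqrt\E
\end{equation}
for real $f$ with $\|f\|_{C^2}\leqslant1$. The complex case follows, since the DN-maps are real and symmetric.

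\bul The norm of the differential of $\Phi$ is $|W_z|+|W_{\bar z}|$, and
$$
\big(|\partial W|+|\db W|\big)^2=J+2|\db W|^2+2|\partial W|\,|\db W| .
$$
By (\ref{stokes}) and (\ref{energy}), $\int|\partial W|^2\leqslant C$ and $\int|\db W|^2\leqslant\E$. Using (\ref{area}), we obtain, for each bounded smooth real $1$-form $\theta$ on $M^+$,
\begin{equation}\label{pull}
\int_V|\Phi^*\theta|^2\leqslant\int_M|\theta|^2+C\sqrt\E\,\sup|\theta|^2 .
\end{equation}

Extend $u=u^f$ smoothly to $\overline{M^+}$ with $\|u\|_{C^1}\leqslant C$. Use the extension of $u\circ\Phi$ from {\bf iii} as a trial function on $M'$. Then (\ref{pull}) with $\theta=du$ gives
$$
(\Lambda'f,f)\leqslant(\Lambda f,f)+C\sqrt\E .
$$

\bul For the opposite inequality we use the dual principle. The form $*du$ is closed on $M$. Near $\Gamma$ it is the sum of an exact form and a constant multiple of a fixed closed form. So it extends to a smooth closed form $\theta$ on $M^+$ with $\sup|\theta|\leqslant C$.

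Let $u'$ be the harmonic extension of $f$ to $M'$; then $|u'|\leqslant1$. By the Stokes formula and {\bf ii},
$$
\int_V du'\wedge\Phi^*\theta=\int_\Gamma f\,\Lambda f\,d\gamma+\int_{\partial V\setminus\Gamma}u'\,\Phi^*\theta\geqslant(\Lambda f,f)-C\E .
$$
Applying (\ref{pull}) once more, we get
$$
(\Lambda'f,f)\geqslant\int_V|\nabla u'|^2\geqslant2\int_V du'\wedge\Phi^*\theta-\int_V|\Phi^*\theta|^2\geqslant(\Lambda f,f)-C\sqrt\E .
$$
This proves (\ref{allf}). The last assertion of the theorem follows from parts 2 and 3, since the convergence of the quadratic forms implies $\E\to0$.
\smallskip

{\it This completes the proof of Theorem {\rm\ref{T1}}.}

\subsubsection*{4.\,\,Location of the handles}

Here we assume (\ref{hyp}) and keep the objects $V$, $\Phi$, $W$ of Section 2.

\bul Since $W$ is harmonic, the forms
$$
\alpha:=\partial W=a\,dz,\qquad\beta:=\partial\bar W=b\,dz
$$
are holomorphic in $M'$ and smooth up to $\Gamma$. One has $dW=\alpha+\bar\beta$, $J=|\alpha|^2-|\beta|^2$, and
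\begin{equation}\label{beta}
\int_{M'}|\beta|^2\leqslant\varepsilon/4
\end{equation}
by (\ref{energy}). The Cauchy--Riemann equation for $w$ on $\Gamma$ reads $\Lambda w+i\partial_\gamma w=0$. Hence, on $\Gamma$,
\begin{equation}\label{bdry}
\bar\beta(\gamma)=-\tfrac i2(\Lambda'-\Lambda)w,\qquad\alpha(\gamma)=\partial_\gamma w+\tfrac i2(\Lambda'-\Lambda)w .
\end{equation}
Since $|\partial_\gamma w|$ is bounded below, for small $c$ the function $\alpha(\gamma)$ has no zeros and has the same winding number as $\partial_\gamma w$.

By the Poincar\'e--Hopf theorem, the number of zeros of a holomorphic form that does not vanish on $\Gamma$ equals this winding number minus the Euler characteristic of the surface. The form $dw$ has no zeros on $M$. Therefore $\alpha$ has exactly $\mathcal X(M)-\mathcal X(M')=2k$ zeros.

So the function
$$
\omega:=\beta/\alpha
$$
is meromorphic on $M'$ and has at most $2k$ poles. On $V$ one has $|\omega|=|\mu_\Phi|$ wherever $\alpha\ne0$. By (\ref{bdry}),
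\begin{equation}\label{omega}
\max_\Gamma|\omega|<C_1\varepsilon<1/4 ,
\end{equation}
where $C_1$ is a constant and $c$ is small. By the argument principle, $\omega$ takes each value of modulus greater than $1/4$ at most $2k$ times. Also, $J\ne0$ almost everywhere, since $J$ is real-analytic in the interior and positive near $\Gamma$.

\bul We define the exceptional set $Z$. Fix $\chi\in C_0^\infty(\{\psi<\tau\})$ with $0\leqslant\chi\leqslant1$ and $\chi=1$ on $\{\psi\leqslant\tau/2\}$. Let $Z$ be the part of $M$ covered by $\Gamma$, by the discs $B_i$ used in (\ref{area}), and by the $\Phi$-images of the sets
$$
V\cap\{|\beta|\geqslant|\alpha|/4\}\qquad\text{and}\qquad V\cap\{\chi\circ F'\ne1\}.
$$
The area of an image is at most the integral of $|J|$. For the first set this integral is at most $17\int|\beta|^2$, and for the second it is bounded by (\ref{out}). The discs have total area at most $C\E^2$. So ${\rm area}\,Z\leqslant C\varepsilon$.

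If $y\in M\setminus Z$, then $J>0$ at all preimages of $y$, and the degree at $y$ is $1$ by (\ref{deg}). Hence there is exactly one preimage $x$. It satisfies $|\omega(x)|<1/4$ and $\chi(F'(x))=1$.

\bul We prove (\ref{weak}). Inequality (\ref{beta}) alone gives only $C\varepsilon/t^2$; the improvement comes from the fact that $\beta$ is closed. For almost every $y\in M^+$, put
$$
p(y):=\sum_{x\in\Phi^{-1}(y)}\frac{\chi(F')\,\bar ab}{\big||a|^2-|b|^2\big|}(x),\qquad
q(y):=\sum_{x\in\Phi^{-1}(y)}\frac{\chi(F')\,|b|^2}{\big||a|^2-|b|^2\big|}(x).
$$
The summands do not depend on the coordinate $z$. By the area formula, $p$ and $q$ are integrable, and $\|q\|_{L_1}\leqslant\varepsilon/4$. They are supported in the fixed compact set $\pi(\{\psi\leqslant3\tau\})$. For $y\in M\setminus Z$,
\begin{equation}\label{p}
|p(y)|=\frac{|\omega(x)|}{1-|\omega(x)|^2}\geqslant|\omega(x)| .
\end{equation}

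Let $\varphi\in C_0^\infty(M^+)$. The derivatives $\partial_w$ and $\partial_{\bar w}$ are globally defined on $M^+$, and
$$
d(\varphi\circ\Phi)\wedge\beta=2i\big[(\partial_{\bar w}\varphi)(\Phi)\,\bar ab+(\partial_w\varphi)(\Phi)\,|b|^2\big]\,dz_1\wedge dz_2 .
$$
The function $\chi\circ F'$ vanishes near $\partial V\setminus\Gamma$ and equals $1$ on $\Gamma$. The Stokes formula for the form $\chi(F')\varphi(\Phi)\beta$ on $V$ gives
$$
2i\int_{M^+}\big(p\,\partial_{\bar w}\varphi+q\,\partial_w\varphi\big)=\int_\Gamma\varphi\beta-\int_V\varphi(\Phi)\,d(\chi\circ F')\wedge\beta .
$$
The first term on the right is at most $C\varepsilon\sup|\varphi|$ by (\ref{bdry}). So is the second, by (\ref{out}), (\ref{beta}) and the Cauchy--Schwarz inequality. Thus
$$
\partial_{\bar w}p+\partial_wq=\mathfrak m,
$$
where $\mathfrak m$ is a measure of total variation at most $C\varepsilon$, supported in the same compact set.

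Let $G$ be the Dirichlet Green operator of $-\Delta=-4\partial_w\partial_{\bar w}$ on $M^+$. Since $p$ has compact support,
$$
p=-G\Delta p=4G\partial_w^2q-4G\partial_w\mathfrak m .
$$
On compact subsets, the kernel of $G$ is smooth off the diagonal. Near the diagonal it differs from $-(2\pi)^{-1}\log|w-w'|$ by a smooth function. So $G\partial_w$ maps measures boundedly to $L_1$. The operator $G\partial_w^2$ is, up to a bounded kernel, a localized multiple of the Beurling transform, which is of weak type $(1,1)$ \cite[Chapter II]{S}. Therefore
$$
{\rm area}\,\{y\in M:\ |p(y)|>t\}\leqslant C\varepsilon/t .
$$
With (\ref{p}), this proves (\ref{weak}), and hence part 1 of Theorem \ref{T2}.

\bul Now let $k\varepsilon\leqslant c$. We cut $M'$ along a short level line of $|\omega|$. Put
$$
A:=\{1/4<|\omega|<1/2\},\qquad L_t:=\{|\omega|=t\}.
$$
By (\ref{beta}), $\int_A|\alpha|^2\leqslant4\varepsilon$. Since $\omega$ takes each value at most $2k$ times on $A$, we have $\int_A|\partial\omega|^2\leqslant\pi k/2$. The coarea formula gives
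$$
\int_{1/4}^{1/2}dt\int_{L_t}|\alpha|=\int_A|\alpha|\,|\partial\omega|\leqslant\sqrt{2\pi k\varepsilon}.
$$
Also, $|dW|\leqslant\frac32|\alpha|$ along $L_t$. So we can choose $t\in(1/4,1/2)$ such that $L_t$ is a smooth curve transversal to $\partial V$ and $W(L_t)$ has length at most $C\sqrt{k\varepsilon}$. By (\ref{omega}), $L_t$ does not meet $\Gamma$. Each of its components is closed and is mapped by $\omega$ onto the circle of radius $t$. Hence there are at most $2k$ components.

Let $K$ be the union of $\partial V\setminus\Gamma$, of $L_t\cap V$, and of the zeros of $\alpha$ in $V$. Each non-closed arc of $L_t\cap V$ ends on $\partial V\setminus\Gamma$. So, by (\ref{count}), $K$ has at most $6k$ components.

If $k=0$, then $K$ is empty, and we put $D=\varnothing$. If $k\geqslant1$, then $\Phi(K)$ has total length at most $C\varepsilon+C\sqrt{k\varepsilon}\leqslant C\sqrt{k\varepsilon}$. Cover the image of each component by a closed disc centered on it, with radius equal to its length plus $\sqrt{\varepsilon/k}$. Whenever two discs meet, replace them by one disc that contains both and whose radius is the sum of their radii. For small $c$ the total radius is less than $\varrho/2$, so each step takes place in a Euclidean disc. We end with a union $D$ of at most $6k$ disjoint discs that contains $\Phi(K)$ and satisfies (\ref{radii}).

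\bul We construct $\Psi$. Put $V_*:=V\cap\{|\omega|\leqslant t\}$. Its boundary consists of $\Gamma$ and closed curves contained in $K$, each of which is mapped into one disc of $D$. By (\ref{deg}),
$$
\deg(\Phi|_{V_*},y)={\bf 1}_M(y),\qquad y\in M^+\setminus(D\cup\Gamma).
$$
Consider the set $\Omega:=V_*\setminus\Phi^{-1}(D)$. It does not meet $K$. So it is open in $M'$, and $J>0$ on it. Hence each point of $M\setminus(D\cup\Gamma)$ has exactly one preimage in $\Omega$, and no point outside $M$ has any.

A point of $\Omega\setminus\Gamma$ cannot be mapped to $\Gamma$, because its neighborhood would then cover points outside $M$. Finally, $\Phi$ is the identity on $\Gamma$. Thus $\Phi:\Omega\to M\setminus D$ is a bijective local diffeomorphism. Let $\Psi$ be its inverse. Then
$$
|\mu_\Psi|=|\omega\circ\Psi|<1/2 .
$$

If $k=0$, then $V=M'$ by (\ref{count}), and $|\omega|<1/4$ everywhere by the maximum principle. So $\Omega=M'$, and $\Psi$ maps $M$ onto $M'$.

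\bul It remains to prove (\ref{point}). For $y\in M\setminus(D\cup Z)$, the unique preimage of $y$ is $\Psi(y)$. Since ${\rm area}\,Z\leqslant C\varepsilon$ and $|\mu_\Psi|<1/2$, estimate (\ref{weak}) yields
$$
{\rm area}\,\{y\in M\setminus D:\ |\mu_\Psi(y)|>s\}\leqslant C\varepsilon/s,\qquad s>0 .
$$
Integrating the distribution function, we get, for each disc $B$ of radius $r$,
\begin{equation}\label{kolm}
\int_{B\cap(M\setminus D)}|\mu_\Psi|^{3/4}\leqslant C\varepsilon^{3/4}r^{1/2}.
\end{equation}

Put
$$
v:=\max\big\{|\omega\circ\Psi|^{1/2}-(C_1\varepsilon)^{1/2},\,0\big\}\quad\text{on }M\setminus D .
$$
By (\ref{omega}), $v$ vanishes near $\Gamma\setminus D$, and we extend it by zero to $M^+\setminus D$. The function $|\omega|^{1/2}$ is subharmonic on $\Omega$, and $|\mu_\Psi|<1/2$. So, in the coordinate $w$, the function $v$ is a locally Lipschitz weak subsolution of an equation ${\rm div}(\mathcal A\nabla v)=0$, where the symmetric matrix $\mathcal A$ has eigenvalues in $[1/3,3]$. Outside $M$ we take $\mathcal A=I$.

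Let $y\in M\setminus D$, and let $B$ be the open disc centered at $y$ of radius $r=\min\{\varrho,{\rm dist}(y,D)\}$. The local maximum estimate for subsolutions \cite[Theorem 8.17]{GT} and (\ref{kolm}) give
$$
v(y)\leqslant C\Big(r^{-2}\int_Bv^{3/2}\Big)^{2/3}\leqslant C\,\frac{\varepsilon^{1/2}}r .
$$
Hence $|\mu_\Psi(y)|\leqslant C\varepsilon/d(y)^2$.
\smallskip

{\it This completes the proof of Theorem {\rm\ref{T2}}.}

\bul Finally, we prove the Corollary. Let $N$ be the collar and $\tilde\Gamma$ its outer boundary. The same map $F$ serves for the surface $\tilde M$. Let $U$ be the harmonic function on $\tilde M'$ equal to $F_j$ on $\tilde\Gamma$, and put $h:=U-F_j$ on $N$. For each $\varphi\in H^1(N)$ vanishing on $\tilde\Gamma$,
$$
\int_N\nabla U\cdot\nabla\bar\varphi+(\Lambda'U,\varphi)=0,\qquad\int_N\nabla F_j\cdot\nabla\bar\varphi+(\Lambda F_j,\varphi)=0 .
$$
Subtracting and taking $\varphi=h$, we get
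$$
\int_N|\nabla h|^2+(\Lambda'h,h)=-\big((\Lambda'-\Lambda)F_j,h\big)\leqslant C\varepsilon\|h\|_{H^1(N)} .
$$
Since $\Lambda'\geqslant0$ and $h=0$ on $\tilde\Gamma$, this gives $\|h\|_{H^1(N)}\leqslant C\varepsilon$. The function $h$ is harmonic in the fixed collar $N$, so elliptic regularity yields $\max_{\tilde\Gamma}|\partial_\nu h|\leqslant C\varepsilon$. But $\partial_\nu h$ is the difference of the currents that $\tilde M'$ and $\tilde M$ produce from the voltage $F_j$. So (\ref{hyp}) holds for these surfaces with $C\varepsilon$ in place of $\varepsilon$, and Theorem \ref{T2} applies.

\end{document}
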